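\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SF}{\mathscr{F}}
\newcommand{\SG}{\mathscr{G}}
\newcommand{\SH}{\mathscr{H}}
\newcommand{\SL}{\mathscr{L}}
\newcommand{\SN}{\mathscr{N}}
\newcommand{\SW}{\mathscr{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\bR}{\mathbb{R}}
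\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\tL}{\widetilde{L}}
\newcommand{\sHom}{\mathscr{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Sheaf Quantization of Immersed Lagrangian Cobordisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be an immersed exact Lagrangian cobordism between Legendrians in $J^1(M)$, with transverse double points and embedded Legendrian lift $\tL$. We determine the category of sheaves microsupported on $\tL$. It is obtained from the category of sheaves at the negative end equipped with a compatible local system on $L$ by attaching one cell for each double point, in order of action and in the degree of that double point. The embedded case is the sheaf quantization theorem of Li. It follows that, in every dimension, sheaves on $\tL$ are the modules over a dg category freely generated by Reeb chords over chains on the path spaces of $L$. We deduce criteria for a sheaf at the negative end to extend and for an immersed cobordism to induce a functor, and we compute the failure of full faithfulness at both ends.
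\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context of immersed Lagrangian cobordisms}
This paper classifies the sheaves microsupported on an immersed exact Lagrangian cobordism between Legendrians in a 1-jet bundle.

Let $\Lambda_\pm\subset J^1(M)$ be closed Legendrians. An immersed exact Lagrangian cobordism $L$ from $\Lambda_-$ to $\Lambda_+$, with primitive constant on each end, lifts to a Legendrian $\tL\subset J^1(M\times\bR_{>0})$ with conical ends. We always assume that the lift is embedded, which is true generically. The double points of $L$ are then the Reeb chords of $\tL$. Fix a commutative ring $\Bbbk$ and put
\[
\cC_L=Sh_{\tL}(M\times\bR_{>0}\times\bR)_0,\qquad
\cD_L=Sh_{\Lambda_-}(M\times\bR)_0\times_{\mu Sh_{\Lambda_-}(\Lambda_-)}\mu Sh_{\tL}(\tL).
\]
The subscript $0$ means that stalks vanish near $-\infty$ in the last coordinate, and $\mu Sh$ is the Kashiwara--Schapira stack. A choice of Maslov data identifies $\cD_L$ with $Sh_{\Lambda_-}(M\times\bR)_0\times_{Loc(\Lambda_-)}Loc(L)$. Restriction to the ends and microlocalization give a correspondence
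\begin{equation}\label{eq:corr}
\cD_L\xleftarrow{\ R=(i_-^{-1},\,m_{\tL})\ }\cC_L\xrightarrow{\ i_+^{-1}\ }Sh_{\Lambda_+}(M\times\bR)_0 .
\end{equation}
Extending the work of Guillermou \cite{Gui} and Jin--Treumann \cite{JT} to Lagrangians with a concave end, Li proved the following.

\begin{theorem}[Li {\cite[Theorems 1.2 and 3.1, Section 3.5]{Li2}}]\label{thm:li}
Suppose that $L$ is embedded and carries Maslov data. Then $R$ is an equivalence and $i_+^{-1}$ is fully faithful.
\end{theorem}

Li also identified $i_+^{-1}\circ R^{-1}$ with the cobordism functor of \cite{Li1}. Asano--Ike--Li \cite{AIL} later adapted the method to embedded cobordisms in the sense of Arnol'd.

Both conclusions of Theorem \ref{thm:li} can fail when $L$ has a single double point. For immersed $L$, Li defines a cobordism functor under the assumption that $R$ has a right inverse \cite[Definition 1.1]{Li2}, but does not determine $\cC_L$ or decide when the assumption holds. Floer theory suggests an answer. For $\dim M=1$, Pan--Rutherford \cite{PR} associate to $\tL$ a dg algebra generated by the Reeb chords of $\Lambda_-$ and the double points of $L$. A version with loop space coefficients, for embedded $L$, is conjectured in \cite[Section 1.1]{Li2}. We prove that $\cC_L$ has a presentation of this form, with loop space coefficients, for immersed $L$ of any dimension.

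\subsection{Sheaf quantization of immersed cobordisms}
Attaching a cell to a category has the following meaning.

\begin{definition}
Let $o:U\to V$ be a natural transformation between functors $\cB\to\cE$ of $\Bbbk$-linear stable categories. We define
\[
\Null(o)=\cB\times_{\cE^{\Delta^1}}(\cE\times\cE),
\]
where $\cE\times\cE\to\cE^{\Delta^1}$ sends a pair of objects to the zero morphism between them. An object of $\Null(o)$ is an object $x\in\cB$ together with a null-homotopy of $o_x$.
\end{definition}

For a Reeb chord $c$, write $c^-$ and $c^+$ for its lower and upper end points, and $\mu_{c^\pm}:\cD_L\to\Mod\Bbbk$ for the microstalk functors at these points. With Maslov data these are the stalks of the local system, and $|c|$ denotes the usual degree of $c$ in Legendrian contact homology. Without Maslov data we normalize the microstalks arbitrarily, and $|c|$ is given by \eqref{eq:degree}.

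\begin{theorem}\label{thm:main}
Let $L$ be an immersed exact Lagrangian cobordism with transverse double points $c_1,\dots,c_k$, listed so that their lengths as Reeb chords are nondecreasing. Then $R$ factors as
\[
\cC_L\simeq\cB_k\longrightarrow\cB_{k-1}\longrightarrow\dots\longrightarrow\cB_0=\cD_L,
\qquad \cB_j=\Null(o_j),
\]
where
\[
o_j:\ \mu_{c_j^-}\longrightarrow\mu_{c_j^+}[1-|c_j|]
\]
is a natural transformation of functors $\cB_{j-1}\to\Mod\Bbbk$. Moreover, $o_j$ is pulled back from the stage at which only the chords strictly shorter than $c_j$ have been attached.
\end{theorem}

The case $k=0$ is the equivalence in Theorem \ref{thm:li}, which we do not use in the proof. There is no assumption on Maslov data, on the degrees of the chords, or on the rank of the sheaves.

\begin{remark}
Transversality is only needed to count the cells. Any $\tL$ can be made chord generic by a compactly supported Legendrian isotopy, and this does not change \eqref{eq:corr}, so a finite tower always exists. The theorem also holds for a closed Legendrian $\Lambda\subset J^1(X)$ with nondegenerate chords, with $R$ the microlocalization $Sh_\Lambda(X\times\bR)_0\to\mu Sh_\Lambda(\Lambda)$. We prove both cases at once.
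\end{remark}

The closest earlier result on immersed Lagrangians is due to Ike--Kuwagaki \cite{IK}. For Lagrangians without a concave end, not necessarily exact, they show that sheaf quantizations give rise to, and arise from, Maurer--Cartan elements of a curved dg algebra. We borrow from them the idea of extending a small doubled sheaf step by step. Theorem \ref{thm:main} describes the whole category, allows a concave end, and reduces the extension data to one null-homotopy per double point. For simple sheaves on closed Legendrians, Courte--Shende \cite{CS} use the degrees of Reeb chords to compare the fibers of microlocalization over different coefficient rings.

\subsection{The correspondence as a diagram of dg categories}
Choose finitely many base points on $L$, including the end points of all chords of $\tL$ and $\Lambda_\pm$, and a point on every component of $L$ and $\Lambda_\pm$. Let $\cP(L)$ be the dg category whose objects are the base points and whose morphisms are the natural transformations between their microstalk functors on $\mu Sh_{\tL}(\tL)$. With Maslov data, $\cP(L)(p,p')\simeq C_{-*}(\Omega_{p,p'}L)$. Define $\cP(\Lambda_\pm)$ likewise. We write $\cA\langle c\rangle$ for a dg category obtained from $\cA$ by freely adjoining an arrow $c:c^-\to c^+$ of homological degree $|c|$, with $\partial c\in\cA$.

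\begin{theorem}\label{thm:dga}
In the situation of Theorem \ref{thm:main}, suppose that $\Lambda_-$ and $\Lambda_+$ have nondegenerate Reeb chords $b_1,\dots,b_l$ and $b'_1,\dots,b'_{l'}$. There are dg categories
\begin{gather*}
\cA_-=\cP(L)\langle b_1,\dots,b_l\rangle,\qquad
\cA(\tL)=\cA_-\langle c_1,\dots,c_k\rangle,\\
\cA(\Lambda_+)=\cP(\Lambda_+)\langle b'_1,\dots,b'_{l'}\rangle,
\end{gather*}
and a diagram $\cA_-\hookrightarrow\cA(\tL)\leftarrow\cA(\Lambda_+)$ which induces \eqref{eq:corr} on module categories. The only double points that occur in $\partial c_j$ are those strictly shorter than $c_j$.
\end{theorem}

Thus the compact objects of $\cC_L$ are the perfect $\cA(\tL)$-modules, and the proper objects are the modules with perfect values. We also obtain a criterion for the existence of a cobordism functor.

\begin{corollary}\label{cor:section}
In the situation of Theorem \ref{thm:dga}, $R$ has a right inverse if and only if the inclusion $\cA_-\hookrightarrow\cA(\tL)$ has a dg retraction. Every right inverse is isomorphic to restriction along a retraction.
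\end{corollary}

Corollary \ref{cor:pure} gives a criterion for individual objects. For example, over a field, an object of $\cD_L$ with microstalks in degree zero always extends to a sheaf if no double point has degree $1$.

\begin{remark}
For closed Legendrians, a presentation by Reeb chords is available through Floer theory, by combining \cite{GPS} with the Legendrian surgery formula \cite{EL,AE}. Here the differential is defined by sheaf-theoretic obstruction classes. We do not prove that it agrees with a count of holomorphic disks.
\end{remark}

\subsection{Action filtration and the two ends}
The second half of Theorem \ref{thm:li} extends as follows.

\begin{theorem}\label{thm:ends}
In the situation of Theorem \ref{thm:main}, let $\SF,\SG\in\cC_L$.
\begin{enumerate}
\item The fiber of $\Hom(\SF,\SG)\to\Hom(R\SF,R\SG)$ has a finite filtration with associated graded
$\bigoplus_c\Hom(\mu_{c^-}\SF,\mu_{c^+}\SG)[-|c|-1]$.
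\item The cofiber of $\Hom(\SF,\SG)\to\Hom(i_+^{-1}\SF,i_+^{-1}\SG)$ has a finite filtration with associated graded
$\bigoplus_c\Hom(\mu_{c^+}\SF,\mu_{c^-}\SG)[|c|+1-\dim L]$.
\end{enumerate}
Both sums run over the double points of $L$.
\end{theorem}

For closed Legendrians, filtrations of this kind are due to Ike \cite{Ike} and Li \cite{LiEstimate}; see also \cite{KL}. The additional work here concerns the ends. We carry it out first, in Section \ref{sec:action}, because the proof of Theorem \ref{thm:main} rests on the same computation.

\section{Geometric Preliminary of Immersed Cobordisms}\label{sec:geometry}

We fix conventions for conical Legendrians and construct the two Hamiltonian isotopies needed later.

\subsection{Conical Legendrian cobordisms and Reeb chords}
Let $X$ be a manifold with a smooth function $s:X\to\bR_{>0}$ such that, for some $s_-<s_+$,
\[
\{s<s_-\}=M_-\times(0,s_-),\qquad\{s>s_+\}=M_+\times(s_+,\infty).
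\]
These two ends may be empty. Put $Y=X\times\bR_z$ and let $\pi:T^{*,\infty}Y\to Y$ be the projection. We identify $J^1(X)$ with $\{\tau>0\}\subset T^{*,\infty}Y$, where $\tau$ is dual to $z$, by sending $(p;\zeta;z)$ to the covector $dz+\zeta$. Translation by $u$ in the coordinate $z$ is denoted by $T_u$.

\begin{definition}
A \emph{conical Legendrian cobordism} between closed Legendrians $\Lambda_\pm\subset J^1(M_\pm)$ is an embedded Legendrian $\tL\subset J^1(X)$ on which $s$ is proper and which, in the coordinates $(x,s;y,\sigma;z)$ over the two ends, equals
\[
\{(x,s;\,s\xi,-t;\,st+w_\pm)\mid(x,\xi,t)\in\Lambda_\pm\}
\]
for constants $w_\pm$. We normalize $w_-=0$.
\end{definition}

Equivalently, over the ends $\tL$ is the pullback of $\Lambda_\pm$ by
\[
\kappa_\pm(x,s,z)=\big(x,(z-w_\pm)/s\big).
\]
The lifts of immersed exact cobordisms are the case $X=M\times\bR_{>0}$ \cite{PR,Li2}. Closed Legendrians in $J^1(X)$ are the case where $s$ is constant.

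From now on the Reeb chords of $\tL$ are nondegenerate. There are none over the ends, so there are finitely many. We fix $\ell_*>0$ not exceeding the length of any of them. No condition is imposed on the chords of $\Lambda_\pm$. Their lengths lie in a compact subset of $(0,\infty)$, because $\Lambda_\pm$ are closed and embedded. Unless stated otherwise, a chord means a chord of $\tL$.

We say that $\tL$ is in \emph{good position} if $\pi|_{\tL}$ has finite fibers and $\tL\to X$ is a local diffeomorphism at the end points of every chord. Near $c^\pm$ the front is then the graph of a function $f_\pm$, and $f_+-f_-$ has a nondegenerate critical point, of Morse index $\ind(c)$. Given an integer $\mathsf m(p)$ for each end point $p$, set
\begin{equation}\label{eq:degree}
|c|=\ind(c)+\mathsf m(c^+)-\mathsf m(c^-)-1 .
\end{equation}
When $\mathsf m$ is a Maslov potential, this is the usual degree.

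\subsection{Hamiltonian isotopies}

\begin{lemma}\label{lem:good}
There is a homogeneous Hamiltonian isotopy of $T^*Y\setminus 0$, commuting with all $T_u$, which moves $\tL$ through conical Legendrian cobordisms into good position. In particular it preserves the lengths of chords.
\end{lemma}
\begin{proof}
The front projection of a generic Legendrian has finite fibers, since function germs with a non-isolated critical point have infinite codimension. Choose compactly supported contact Hamiltonians $g_\pm$ on $J^1(M_\pm)$ that make $\Lambda_\pm$ generic. Apply the Hamiltonians $s\,g_\pm(x,y/s,-\sigma)$ on $T^*X$, cut off in $s$ so that they are supported in the ends. The flow is complete because $|\dot s|\le Cs$, and far out in the ends it is the cone on the flow of $g_\pm$.

Next use compactly supported Hamiltonians on $T^*X$. First make the branches at each multiple point of the Lagrangian projection transverse to the cotangent fiber. Then make the remaining compact part, which is embedded, generic. Each Hamiltonian $H$ that we used has support proper over $X$, so $\tau H(p,\zeta/\tau)$ extends by zero from $\{\tau>0\}$ to $T^*Y\setminus0$.
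\end{proof}

\begin{lemma}\label{lem:push}
Let $J\subset(0,\ell_*)$ be a compact interval. There is a homogeneous Hamiltonian $H_u$, $u\in J$, on $T^*Y\setminus0$ with complete flow, equal to $0$ near $\tL$ and to $\tau$ near $T_u\tL$.
\end{lemma}
\begin{proof}
Let $\chi_u$ be a smooth family of compactly supported functions on $\bR$, equal to $0$ near $0$ and to $1$ near $u$. For small $s$ take $\tau\beta_-(x)\chi_u(z)$, where $\beta_-$ has compact support and equals $1$ near the projection of $\Lambda_-$. For large $s$ take the homogeneous extension of
\[
\beta_+(x,y/s,-\sigma)\,\chi_u(z+s\sigma-w_+),
\]
where $\beta_+$ has compact support in $J^1(M_+)$ and equals $1$ near $\Lambda_+$. Over the remaining compact range of $s$, the two Legendrians are disjoint compact sets, and we take any compactly supported Hamiltonian with the required values. Patch these by a partition of unity in $s$. Over each compact range of $s$ the result has compact support in $T^{*,\infty}Y$, and $|\dot s|=|\partial H_u/\partial\sigma|\le Cs$. Hence the flow is complete.
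\end{proof}

\section{Action Filtration and Reeb Chords}\label{sec:action}

In this section we compute how $\Hom(T_u\SF,\SG)$ depends on $u$ when $\SF$ and $\SG$ are microsupported on finitely many translates of $\tL$.

\subsection{Preliminary in microlocal sheaf theory}
Categories of sheaves and modules are $\Bbbk$-linear stable $\infty$-categories. Functors and natural transformations are $\Bbbk$-linear, limits are homotopy limits, and $\Hom$ denotes a complex. We use the microsupport estimates, the microlocal Morse lemma and the cut-off lemma of \cite[Section 5.4 and Proposition 5.2.3]{KS}; see \cite{RS,JT} for unbounded complexes. We also need the following facts.

\begin{enumerate}
\item[(F1)] Let $N\subset Z\times\bR$ be open, and suppose that its fibers over $Z$ are nonempty intervals. Pullback along $N\to Z$ is fully faithful, with image the sheaves whose microsupport annihilates the fibers. It takes microsupports to their pullbacks \cite[Propositions 2.7.8 and 5.4.5]{KS}.
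\item[(F2)] For a homogeneous Hamiltonian isotopy of $T^*Y\setminus0$ and a closed subset of $T^{*,\infty}Y$, restriction from sheaves microsupported on the movie of the subset to sheaves microsupported on any time slice is an equivalence \cite[Proposition 3.12]{GKS}.
\item[(F3)] For a smooth Legendrian $\Lambda$, the sheaf of categories $\mu Sh_\Lambda$ is locally constant with stalk $\Mod\Bbbk$. Its morphism sheaf is $\mu hom$, and a sheaf vanishes in it exactly when its microsupport misses $\Lambda$. Maslov data identify it with the sheaf of local systems \cite{Gui,NS}.
\item[(F4)] Regard $\mu hom(\SF,\SG)$ as a sheaf on $T^{*,\infty}Y$. It is supported in $SS^\infty(\SF)\cap SS^\infty(\SG)$, and there is a natural fiber sequence, the Sato triangle \cite[Sections 4.3 and 4.4]{KS},
\[
\sHom(\mathrm{pr}_1^{-1}\SF,\mathrm{pr}_2^{-1}\SG)|_{\Delta_Y}\to\sHom(\SF,\SG)\to\pi_*\mu hom(\SF,\SG).
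\]
\end{enumerate}

By (F1), a sheaf in $\cC=Sh_{\tL}(Y)_0$ has the form $\kappa_\pm^{-1}\SF_\pm$ over the ends, and we set $i_\pm^{-1}\SF=\SF_\pm$. We define $\cD$ and $R:\cC\to\cD$ as in the introduction. These constructions also apply to the movie of an isotopy of conical cobordisms. By (F2), applied to $\tL$ and $\Lambda_\pm$, and by (F3), they are invariant under the isotopy of Lemma \ref{lem:good}. \emph{We therefore assume that $\tL$ is in good position.}

If the branch of $\tL$ through $p$ has front $z=f$, the microstalk functor is
\[
\mu_p=\mu hom(\Bbbk_{\{z\ge f\}},-)_p[\mathsf m(p)]=\Gamma_{\{z\ge f\}}(-)_{\pi(p)}[\mathsf m(p)].
\]

\subsection{Sheaves on several translates}\label{sec:levels}
For a finite set $A\subset\bR$, put
\[
\tL_A=\bigcup_{a\in A}T_a\tL,\qquad Sh_A=Sh_{\tL_A}(Y)_0 .
\]
Thus $\cC=Sh_{\{0\}}$ and $Sh_\varnothing=0$. We call $A$ \emph{regular} if the translates are pairwise disjoint. Let $\star$ denote convolution in $z$ with compact supports. For $\SF\in Sh_A$ the cut-off lemma gives $\SF\star\Bbbk_{[0,\infty)}\simeq\SF$. The maps $\Bbbk_{[u,\infty)}\to\Bbbk_{[u',\infty)}$, $u\le u'$, therefore induce Tamarkin's continuation maps $T_u\SF\to T_{u'}\SF$ \cite{Tam}.

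For small $s_1$, the fronts of the translates over $\{s<s_1\}$ are separated by hypersurfaces $z=b$. The sheaves $\SF_{\{z\le b\}}\star\Bbbk_{[0,\infty)}$ define a functorial finite filtration of $\SF|_{\{s<s_1\}}$, with graded pieces $\SF_{\{b<z\le b'\}}\star\Bbbk_{[0,\infty)}$. Consider the piece whose slab contains the level $a$. It vanishes near and below $z=b$, it differs from $\SF$ by a local system inside the slab, and it is locally constant near and above $z=b'$. So it equals
\[
T_a\kappa_-^{-1}\SF_a\quad\text{for some }\SF_a\in Sh_{\Lambda_-}(M_-\times\bR)_0,
\]
and it is canonically identified with $\SF$ microlocally along $T_a\tL$.

If $T_a\tL$ is disjoint from the other translates, we obtain a functor
\[
R_a:Sh_A\to\cD,\qquad R_a\SF=\big(\SF_a,\ m_{\tL}(T_{-a}\SF)\big).
\]
It is unchanged by shrinking $s_1$ or enlarging $A$. We have $R_{a+b}T_b=R_a$, and $R_0=R$ on $\cC$. By (F3), $R_a\SF=0$ if and only if $\SF\in Sh_{A\setminus\{a\}}$.

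\subsection{Jumps of the action filtration}
Let $\SF\in Sh_A$ and $\SG\in Sh_B$. Put $h(u)=\Hom(T_u\SF,\SG)$ and $T_\infty\SF=0$. Continuation gives maps $h(u')\to h(u)$ for $u\le u'$. Call $u$ \emph{critical} if, for some $a\in A$ and $b\in B$, the number $|u+a-b|$ is zero or the length of a chord. For all other $u$ we have $T_u\tL_A\cap\tL_B=\varnothing$.

\begin{proposition}\label{prop:jump}
Let $\epsilon>0$ be sufficiently small.
\begin{enumerate}
\item If $(u',u'')$ contains no critical value, where $u''\le\infty$, then $h(u'')\to h(u)$ is an isomorphism for all $u\in(u',u'']$.
\item If $A\cap B=\varnothing$, there is a fiber sequence
\[
h(\epsilon)\to h(0)\to\Gamma\big(J^1(X),\mu hom(\SF,\SG)\big).
\]
\item If $A\cup B$ is regular and $A\cap B=\{a\}$, there is a fiber sequence
\[
h(\epsilon)\to h(0)\xrightarrow{R_a}\Hom_{\cD}(R_a\SF,R_a\SG).
\]
\end{enumerate}
In \textup{(2)} and \textup{(3)}, the null-homotopy of the composite comes from the vanishing of the third term when $\SF$ is replaced by $T_\epsilon\SF$.
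\end{proposition}

\begin{proof}
\emph{Step 1: a sheaf computing $h$.} Define $q,r:Y\times\bR_u\to Y$ by $q(p,z,u)=(p,z)$ and $r(p,z,u)=(p,z-u)$. Let $\SH=\sHom(r^{-1}\SF,q^{-1}\SG)$. For an open interval $U\subset\bR_{>0}$, write $\Hom_U$ and $h_U$ for morphisms over $\{s\in U\}$. Since $q^{-1}=q^![-1]$ and $\Bbbk_{(u',u'')}[1]\star\Bbbk_{[0,\infty)}=\Bbbk_{[u'',\infty)}$, we have
\begin{equation}\label{eq:sections}
\Gamma(\{s\in U,\ u'<u<u''\},\SH)=\Hom_U(\SF\star\Bbbk_{(u',u'')}[1],\SG)=h_U(u'')
\end{equation}
for $-\infty\le u'<u''\le\infty$. Restriction maps correspond to continuation maps.

Suppose that $U$ lies in one of the ends and that both sheaves are pulled back by $\kappa_\pm$. Then $\SH$ is pulled back by $(\kappa_\pm,u/s)$. Applying (F1) to the region $\{s\in U,\ u<v\}$ gives
\begin{equation}\label{eq:cone}
\Hom_U(T_v\kappa_\pm^{-1}\SF',\kappa_\pm^{-1}\SG')=\Hom(T_{v'}\SF',\SG'),\qquad v'=\sup_{s\in U}v/s .
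\end{equation}

\emph{Step 2: microsupport.} All nonzero covectors in $SS(\SF)$ and $SS(\SG)$ have $\tau>0$. Hence the embedding $(r,q):Y\times\bR\to Y\times Y$ is non-characteristic for $\sHom(\mathrm{pr}_1^{-1}\SF,\mathrm{pr}_2^{-1}\SG)$, and $\SH$ is the restriction of this sheaf. In particular $\SH|_{u=0}$ is the first term of the Sato triangle, and
\[
SS(\SH)\subset-r^*SS(\SF)+q^*SS(\SG).
\]

Let $\SN=(s,u)_*\SH$. Locally over the $(s,u)$-plane there is a constant $C$ such that $\SH$ is locally constant on $\{z>C-1\}$ and $\SH_{\{z\le C\}}$ has proper support. This truncation does not change $\SN$, and it adds only multiples of $dz$ to the microsupport. So proper base change and the estimate for proper direct images apply. A covector $\sigma\,ds+\nu\,du\in SS(\SN)$ with $\nu\ne0$ comes from a point of $T_u\tL_A$ and a point of $\tL_B$, over the same point of $Y$, which differ by $(\sigma/\nu)\,ds$. Where $s$ is a submersion there are no other nonzero covectors. Consequently:
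\begin{enumerate}
\item[(a)] If $SS(\SN)$ contains a nonzero multiple of $du$ at $(s,u)$, then $u$ is critical.
\item[(b)] Over the ends, the nonzero covectors of $SS(\SN)$ are conormal to the lines $u=a_2-a_1+s\lambda$. Here $a_1\in A$, $a_2\in B$, and $|\lambda|$ is zero or the length of a chord of $\Lambda_\pm$.
\end{enumerate}

Call a pair of open intervals $(U,I)$ \emph{tame} if $SS(\SN)$ consists of multiples of $du$ over $(U\setminus U')\times I$, for some compact interval $U'\subset U$. Then $\SN$ is constant in $s$ on that region. After enlarging $U'$ slightly, $u_*(\SN|_{U\times I})$ is the direct image of $\SN_{U'\times I}$, so it satisfies base change. It is also locally constant near any non-critical $u$. Indeed, by (a), $\SN$ is then locally constant near $\partial U'\times\{u\}$, and cutting off at $\partial U'$ adds only multiples of $ds$.

By (b), $(\bR_{>0},I)$ is tame whenever $I$ is bounded and its closure misses $B-A$. Together with \eqref{eq:sections}, this proves (1).

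\emph{Step 3: jumps away from the negative end.} Suppose that $(U,(-2\epsilon,2\epsilon))$ is tame and that $(-2\epsilon,2\epsilon)$ contains no nonzero critical value. By base change, the sections over $\{s\in U\}$ of the first term of the Sato triangle are $\colim_{u\to0^+}h_U(u)$, naturally in $\SF$. For $T_\epsilon\SF$ they are $\colim_{u\to0^+}h_U(u+\epsilon)$. The map $\SF\to T_\epsilon\SF$ induces an isomorphism between the two, by Step 2. Also $\mu hom(T_\epsilon\SF,\SG)=0$. Comparing the two Sato triangles gives a fiber sequence
\begin{equation}\label{eq:sato}
h_U(\epsilon)\to h_U(0)\to\Gamma\big(\{s\in U\},\mu hom(\SF,\SG)\big).
\end{equation}
If $A\cap B=\varnothing$ we may take $U=\bR_{>0}$. This proves (2).

\emph{Step 4: the negative end.} Assume the hypotheses of (3). Let $d>0$ be a lower bound for the gaps in $A\cup B$. Choose $s_1<s_-$ so that the filtrations of Section \ref{sec:levels} exist, and so that $s_1\lambda<d/2$ for every chord length $\lambda$ of $\Lambda_-$. Fix $s_0\in(0,s_1)$. By (b), for small $\epsilon<d/2$ the sequence \eqref{eq:sato} holds for $U=(s_0,\infty)$ and for $U=(s_0,s_1)$. By (F3), its third term is the morphism complex in $\mu Sh_{\tL}(\tL)$ in the first case, and in $\mu Sh_{\Lambda_-}(\Lambda_-)$ in the second. By Mayer--Vietoris it remains to show that
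\[
h_{(0,s_1)}(\epsilon)\to h_{(0,s_1)}(0)\to\Hom(\SF_a,\SG_a)
\]
is a fiber sequence.

The three terms are exact functors of the restrictions of $\SF$ and $\SG$ to $\{s<s_1\}$. We may therefore replace these restrictions by graded pieces, at levels $a_1\in A$ and $a_2\in B$. The third term is then zero unless $a_1=a_2=a$. Apply \eqref{eq:cone} with $v=u+a_1-a_2$ and $u\in\{0,\epsilon\}$.
\begin{itemize}
\item If $a_1>a_2$, then $v'=\infty$ for both values of $u$, and the first two terms vanish.
\item If $a_1=a_2$, the first term vanishes and the second is $\Hom(\SF_a,\SG_a)$.
\item If $a_1<a_2$, both values of $v'$ are less than $-d/(2s_1)$. The first map is an isomorphism by (1) applied to $\Lambda_-$; the proof of (1) did not use nondegeneracy.
\end{itemize}
This proves (3).
\end{proof}

\begin{lemma}\label{lem:local}
Let $c$ be a chord of length $\ell$, and put
\[
\Phi_c=\mu hom(\Bbbk_{\{z\ge f_-+\ell\}},-)_{c^+}[\mathsf m(c^-)]:\ Sh(Y)\to\Mod\Bbbk .
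\]
Suppose that $SS^\infty(\SF)\subset\tL$ near $c^-$ and $SS^\infty(\SG)\subset\tL$ near $c^+$. There are natural isomorphisms
\[
\Phi_c(T_\ell\SF)\simeq\mu_{c^-}\SF,\qquad\Phi_c(\SG)\simeq\mu_{c^+}\SG[-|c|-1],
\]
and $\Phi_c$ induces an isomorphism $\mu hom(T_\ell\SF,\SG)_{c^+}\simeq\Hom(\Phi_cT_\ell\SF,\Phi_c\SG)$. Moreover,
\[
\mu hom(\SG,T_\ell\SF)_{c^+}\simeq\Hom(\mu_{c^+}\SG,\mu_{c^-}\SF)[|c|+1-\dim X].
\]
\end{lemma}
\begin{proof}
The first isomorphism is the definition of $\mu_{c^-}$. Put $S=\Bbbk_{\{z\ge f_-+\ell\}}$, $S'=\Bbbk_{\{z\ge f_+\}}$ and $Q=f_+-f_--\ell$. Microlocally near $c^+$ we have $T_\ell\SF\simeq V\otimes S$ and $\SG\simeq W\otimes S'$ for some complexes $V,W$. If $D$ is a small ball in Morse coordinates for $Q$, then
\[
\mu hom(S,W\otimes S')_{c^+}=\Gamma_{\{z\ge f_-+\ell\}}(W\otimes S')_{\pi(c^+)}=C^*(D,D\cap\{Q<0\};W),
\]
which is $W[-\ind(c)]$. Hence the composition map
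\[
\mu hom(S,S')_{c^+}\otimes\mu hom(S',\SG)_{c^+}\to\mu hom(S,\SG)_{c^+}
\]
is an isomorphism. With \eqref{eq:degree} this gives the second claim. The third follows from
\[
\mu hom(V\otimes S,W\otimes S')=\mu hom(S,\Hom(V,W)\otimes S').
\]
For the last claim, exchange $S$ and $S'$. This replaces $\ind(c)$ by $\dim X-\ind(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ends}]
Take $A=B=\{0\}$. By Proposition \ref{prop:jump}(1) with $u''=\infty$, we have $h(u)=0$ for large $u$. By Proposition \ref{prop:jump}(3), the fiber of the map induced by $R$ is $h(\epsilon)$. For each chord length $\ell$, Proposition \ref{prop:jump}(2) and Lemma \ref{lem:local} compute the jumps of $h$ at $u=\ell$ and at $u=-\ell$. These are the summands of length $\ell$ in parts (1) and (2) of the theorem, respectively.

It remains to identify $h(0)\to h(u)$, for $u\ll0$, with the map induced by $i_+^{-1}$. Let $U=(s_+,\infty)$. By \eqref{eq:cone}, $h_U(0)=\Hom(i_+^{-1}\SF,i_+^{-1}\SG)$, and $h_U(0)\to h_U(u)$ is an isomorphism for $u<0$. For $u\ll0$ the fronts of $T_u\tL$ and $\tL$ are disjoint over $\{s<2s_+\}$. Since $s$ is a submersion on $X=M\times\bR_{>0}$, the sheaf $\SN$ is locally constant on this region. Hence $h(u)\to h_U(u)$ is an isomorphism.
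\end{proof}

\section{Sheaf Quantization of Immersed Cobordisms}

We prove Theorem \ref{thm:main} for every conical Legendrian cobordism in the sense of Section \ref{sec:geometry}. An object of $\cD$ first gives a doubled sheaf, microsupported on $\tL\cup T_\delta\tL$. We cancel its upper copy against the lower copy of a translated double, and repeat, so that the upper copy moves to $z=+\infty$. Each cancellation requires lifting a microlocal isomorphism to a morphism of sheaves. The lift exists uniquely unless the step passes the length of a chord, and in that case the lifts are the null-homotopies of an obstruction.

\subsection{Doubling for conical Legendrian cobordisms}
Doubling is due to Guillermou \cite{Gui}, and its categorical form to Nadler--Shende \cite{NS} and Kuo--Li \cite{KL}. The idea of gluing it to an explicit model at the negative end is Li's \cite[Section 3.4]{Li2}. We give a construction in order to establish the precise properties that we need. The argument for the last of them is that of Asano--Ike \cite{AI}.

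\begin{proposition}\label{prop:double}
For $0<\delta<\ell_*$ there is a functor $w_\delta:\cD\to Sh_{\{0,\delta\}}$ with
\[
R_0w_\delta\simeq\mathrm{id},\qquad R_\delta w_\delta\simeq[-1].
\]
For every $x\in\cD$ and $a>\delta$, the continuation map $w_\delta x\to T_aw_\delta x$ is zero.
\end{proposition}

We start with a known local statement \cite{Gui,NS,KL} and recall its proof.

\begin{lemma}\label{lem:quotient}
The sheaf of categories $\pi_*\mu Sh_{\tL}$ is the sheafification of $V\mapsto Sh_{\tL}(V)/Loc(V)$.
\end{lemma}
\begin{proof}
It suffices to compare stalks at a point $y_0=(p_0,z_0)$. Morphisms in the stalk of the quotient are computed by the cofiber of
\[
\colim_{V,V'\ni y_0}\Hom\big(\SF|_{V'},\Gamma(V,\SG)_{V'}\big)\to\sHom(\SF,\SG)_{y_0}.
\]
This is the stalk of the first map of the Sato triangle, so the comparison is fully faithful.

The fiber of $\tL$ over $y_0$ is finite. For essential surjectivity it is therefore enough, by (F3), to find for each point of the fiber a simple sheaf near $y_0$ microsupported on the branch through that point. Let $f(p,\theta)$ be a local generating function for the branch. The origin is an isolated critical point of $f(p_0,\cdot)$ on the level $z_0$. By Sard's theorem there is a small closed ball $D$ such that $z_0$ is a regular value of $f(p_0,\cdot)|_{\partial D}$. The direct image of $\Bbbk_{\{z\ge f,\ \theta\in D\}}$ is the required sheaf \cite[Proposition 5.4.4 and Section 7.5]{KS}.
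\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:double}]
\emph{Step 1: local doubling.} Let $\Sigma\subset Y\times\bR_u$ be the set of $(p,z,u)$ such that $u\ge0$ and $\{p\}\times[z-u,z]$ meets $\pi(\tL)$. Let $\tL^{\mathrm{dbl}}$ be $q^*\tL\cup r^*\tL$ over $\{u>0\}$, together with the covectors $dz+\zeta+\nu\,du$ over $\{u=0\}$ with $dz+\zeta\in\tL$ and $-1\le\nu\le0$. For an open set $N\subset Y\times\bR$, let $\fW(N)$ be the category of sheaves on $N$ with support in $\Sigma$ and microsupport at infinity in $\tL^{\mathrm{dbl}}$. Let $\fW_0$ be the restriction of this sheaf of categories to $Y\times\{0\}$.

Let $\Psi$ be convolution with $\Bbbk_{\{0\le z<u\}}$, so that
\[
(\Psi\SF)_{(p,z,u)}=\Gamma_c(\{p\}\times(z-u,z],\SF).
\]
If $\SF\in Sh_{\tL}(V)$, then $\Psi\SF$ is defined near $V\times\{0\}$, and it lies in $\fW$ by the estimate for proper direct images. By the microlocal Morse lemma, over $\{u>0\}$ there is a fiber sequence
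\begin{equation}\label{eq:double}
\Psi\SF\to q^{-1}\SF\to r^{-1}\SF .
\end{equation}
The functor $\Psi$ kills local systems. By Lemma \ref{lem:quotient} it factors as $\overline\Psi\circ m_{\tL}$ for a morphism of sheaves $\overline\Psi:\pi_*\mu Sh_{\tL}\to\fW_0$.

\emph{Step 2: gluing.} Fix $0<s_0<s_0'<s_-$ and $s_1>s_+$, and let $(\SF_-,\SL)\in\cD$. Sections of $\fW_0$ over the compact set $\pi(\tL)\cap\{s_0\le s\le s_1\}$ are the colimit of $\fW(N)$ over its neighborhoods $N$. Every such $N$ contains $\Sigma\cap\{s_0\le s\le s_1,\ u\le\epsilon\}$ for some $\epsilon>0$. Extending by zero, we see that $\overline\Psi\SL$ defines, functorially, an object of
\[
\colim_{\epsilon\to0}\fW(s_0<s<s_1,\ u<\epsilon).
\]
The same holds with $s_0'$ in place of $s_1$. On that smaller region, the isomorphism $\SL\simeq m_{\tL}(\kappa_-^{-1}\SF_-)$ identifies the object with $\Psi(\kappa_-^{-1}\SF_-)$, which is defined on all of $\{s<s_0'\}$. Filtered colimits of categories commute with fiber products, so gluing gives a functor
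\[
\cD\to\colim_{\epsilon\to0}\fW(s<s_1,\ u<\epsilon).
\]

\emph{Step 3: extension.} For $0<\epsilon<\ell_*$, both restriction functors
\[
\fW(u<\ell_*)\to\fW(u<\epsilon)\to\fW(s<s_1,\ u<\epsilon)
\]
are equivalences. To see this, note first that on these regions the support condition follows from vanishing on $\{u<0\}$. Indeed, the sheaves are locally constant off $\Sigma$, and any point off $\Sigma$ is joined to $\{u<0\}$ in the complement of $\Sigma$ by decreasing $u$. The first functor is then an equivalence by Lemma \ref{lem:push} and (F2). For the second, $\tL^{\mathrm{dbl}}$ is a pullback by $(\kappa_+,u/s)$ over the positive end. The regions $\{s>s_+,\ u<\epsilon\}$ and $\{s_+<s<s_1,\ u<\epsilon\}$ have the same image under this map, with intervals as fibers, so (F1) applies.

We have obtained a functor $\SW:\cD\to\fW(u<\ell_*)$. Put $w_\delta=\SW|_{u=\delta}$. The restriction is non-characteristic, so $w_\delta$ takes values in $Sh_{\{0,\delta\}}$.

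\emph{Step 4: microlocalization.} Over $\{0<u<\ell_*\}$, the Legendrian $q^*\tL$ is the product of $\tL$ with an interval. So is $r^*\tL$, after the shear $z\mapsto z-u$. The construction of Section \ref{sec:levels} applies with $u$ as a parameter, locally in $u$, and its output is constant in $u$ by (F1) and (F3). Thus $R_0w_u$ and $R_uw_u$ are canonically independent of $u$, and may be computed as $u\to0$.

Their microlocal components are given by morphisms of sheaves $m_q,m_r:\fW_0\to\pi_*\mu Sh_{\tL}$. By \eqref{eq:double} we have $m_q\Psi\simeq m_{\tL}$ and $m_r\Psi\simeq m_{\tL}[-1]$. By Lemma \ref{lem:quotient} these isomorphisms descend to $m_q\overline\Psi\simeq\mathrm{id}$ and $m_r\overline\Psi\simeq[-1]$. At the negative end, \eqref{eq:double} identifies the two graded pieces of $\Psi(\kappa_-^{-1}\SF_-)$ with $\SF_-$ and $\SF_-[-1]$. The identifications agree on the overlap because they come from the same fiber sequence. This proves the two isomorphisms in the statement.

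\emph{Step 5: continuation maps.} Pull $\SW x$ back by a diffeomorphism $\bR\to(-\infty,\ell_*)$ which is the identity on $(-\infty,\delta]$ and has derivative at most $1$. The resulting sheaf $\SW'$ on $Y\times\bR$ has microsupport in $\{-\tau\le\nu\le0\}$. This is the dual of the cone in the $(z,u)$-plane spanned by $(1,1)$ and $(0,-1)$. The cut-off lemma gives continuation maps $\SW'\to T_v\SW'$ for all $v$ in that cone, compatible with addition. So the map for $(a,0)$ factors through $T_{(a,a)}\SW'$. The restriction of this sheaf to $u=\delta$ is $T_a(\SW'|_{u=\delta-a})$, which is zero for $a>\delta$.
\end{proof}

\subsection{Lifting microlocal morphisms}
Choose $\eta>0$ so that $10\eta$ is smaller than $\ell_*$ and than the difference of any two distinct chord lengths, and so that no chord length lies in $\eta\bZ$. Every finite subset of $\eta\bZ$ is then regular. Put $a_0=0$ and $a_{n+1}=a_n+\delta_n$, where
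\[
\delta_n=\begin{cases}3\eta&\text{if $(a_n,a_n+3\eta)$ contains a chord length,}\\ \eta&\text{otherwise.}\end{cases}
\]
We call the step $n$ \emph{long} in the first case and \emph{short} in the second. The long steps correspond bijectively to the chord lengths, in increasing order. The step $n=0$ is short.

\begin{lemma}\label{lem:lift}
Let $x\in\cD$, $K=T_{a_n}w_{\delta_n}x$ and $\SF\in Sh_{\{0,a_n\}}$.
\begin{enumerate}
\item If $\SF\in Sh_{\{a_n\}}$, or if the step $n$ is short, then
\[
R_{a_n}:\Hom(K,\SF)\xrightarrow{\ \sim\ }\Hom_{\cD}(x,R_{a_n}\SF).
\]
\item Suppose that the step $n$ is long and passes the length $\ell$. Put $K'=T_{\ell-a_n}K$. There is a fiber sequence
\[
\Hom(K',\SF)\to\Hom(K,\SF)\xrightarrow{R_{a_n}}\Hom_{\cD}(x,R_{a_n}\SF),
\]
and microlocalization gives $\Hom(K',\SF)\simeq\bigoplus_c\mu hom(K',\SF)_{c^+}$, where $c$ runs over the chords of length $\ell$.
\end{enumerate}
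\end{lemma}
\begin{proof}
Let $h(u)=\Hom(T_uK,\SF)$. By Proposition \ref{prop:jump}(3), the fiber of the map induced by $R_{a_n}$ is $h(\epsilon)$. On an interval of length greater than $\delta_n$ without critical values we have $h=0$. Indeed, some continuation map within the interval is both an isomorphism, by Proposition \ref{prop:jump}(1), and zero, by Proposition \ref{prop:double}.

Consider critical values in $(0,7\eta)$. The level $a_n$ of $\SF$ contributes none, since $u+\delta_n<10\eta$. This proves (1) when $\SF\in Sh_{\{a_n\}}$. The level $0$ contributes those $u$ for which $a_n+u$ or $a_{n+1}+u$ is a chord length. For a short step there are none in $(0,2\eta)$, which proves the rest of (1).

For a long step the only critical value in $(0,7\eta)$ is $u_0=\ell-a_n<3\eta$. Thus $h(u_0)\simeq h(\epsilon)$ and $h(u_0+\epsilon)=0$. Now apply Proposition \ref{prop:jump}(2) to $K'$ and $\SF$. Their microsupports can meet only in $T_\ell\tL\cap\tL$, which is the set of upper end points of the chords of length $\ell$.
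\end{proof}

\subsection{The tower of partial quantizations}
For functors $U,V:\cB\to\cE$, let
\[
[U,V]=\cB\times_{\cE\times\cE}\cE^{\Delta^1}
\]
be the category of pairs $(x,\ \phi:Ux\to Vx)$. The morphism complex from $(x,\phi)$ to $(x',\phi')$ is the fiber of
\begin{equation}\label{eq:lax}
\Hom(x,x')\to\Hom(Ux,Vx'),\qquad f\mapsto V(f)\phi-\phi'U(f).
\end{equation}
Natural transformations $o:U\to V$ are the sections of $[U,V]\to\cB$, and $\Null(o)$ is the fiber product of the sections $o$ and $0$.

\begin{lemma}\label{lem:lax}
Suppose that $\Phi:\cE\to\cE'$ induces isomorphisms $\Hom(Ux,Vx')\to\Hom(\Phi Ux,\Phi Vx')$ for all $x,x'\in\cB$. Then $[U,V]\to[\Phi U,\Phi V]$ is an equivalence. In particular $\Null(o)\simeq\Null(\Phi o)$ over $\cB$, for every $o:U\to V$.
\end{lemma}
\begin{proof}
The functor is fully faithful by \eqref{eq:lax}. It is essentially surjective by the hypothesis with $x=x'$.
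\end{proof}

We now construct, for $n\ge1$, categories $\cC_n$ with functors
\[
\rho_n:\cC_n\to\cD,\qquad E_n:\cC_n\to Sh_{\{0,a_n\}},
\]
and isomorphisms $R_0E_n\simeq\rho_n$ and $R_{a_n}E_n\simeq\rho_n[-1]$. Start with $\cC_1=\cD$, $\rho_1=\mathrm{id}$ and $E_1=w_\eta$. Given the data for $n$, put
\[
K_n=T_{a_n}w_{\delta_n}\rho_n[-1],\qquad\iota_n:\ R_{a_n}K_n\simeq\rho_n[-1]\simeq R_{a_n}E_n .
\]
Using the section defined by $\iota_n$, set
\[
\cC_{n+1}=\cC_n\times_{[R_{a_n}K_n,\,R_{a_n}E_n]}[K_n,E_n].
\]
An object of $\cC_{n+1}$ consists of $x\in\cC_n$, a morphism $\phi:K_nx\to E_nx$, and a homotopy $R_{a_n}\phi\simeq\iota_n$. Define
\[
\rho_{n+1}(x,\phi)=\rho_nx,\qquad E_{n+1}(x,\phi)=\cofib(\phi).
\]
Since $R_{a_n}\phi$ is invertible, $E_{n+1}$ takes values in $Sh_{\{0,a_{n+1}\}}$. We have $R_0E_{n+1}\simeq R_0E_n$ and $R_{a_{n+1}}E_{n+1}\simeq R_{a_{n+1}}K_n[1]\simeq\rho_{n+1}[-1]$. This completes the induction.

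\begin{proposition}\label{prop:cell}
If the step $n$ is short, then $\cC_{n+1}\to\cC_n$ is an equivalence. If it is long and passes the length $\ell$, then there are natural transformations on $\cC_n$
\[
o_c:\mu_{c^-}\rho_n\to\mu_{c^+}\rho_n[1-|c|],
\]
one for each chord $c$ of length $\ell$, such that $\cC_{n+1}$ is the category of objects of $\cC_n$ equipped with a null-homotopy of each $o_c$.
\end{proposition}
\begin{proof}
The first assertion follows from Lemmas \ref{lem:lift}(1) and \ref{lem:lax}.

For a long step, put $K_n'=T_{\ell-a_n}K_n$ and $K_n^\flat=\fib(K_n\to K_n')$. The translate $T_{a_n}\tL$ is disjoint from those at the levels $0$, $a_{n+1}$, $\ell$ and $\ell+3\eta$. So $R_{a_n}$ is defined on all the sheaves involved, and $R_{a_n}K_n^\flat\simeq R_{a_n}K_n$. The fiber sequence of Lemma \ref{lem:lift}(2) says that $R_{a_n}$ is an isomorphism on $\Hom(K_n^\flat x,E_nx')$ for all $x,x'$. By Lemma \ref{lem:lax},
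\[
[K_n^\flat,E_n]\simeq[R_{a_n}K_n,R_{a_n}E_n].
\]
Hence $\iota_n$ lifts to a natural transformation $\psi:K_n^\flat\to E_n$, and $\cC_{n+1}$ is the category of objects $x$ with an extension of $\psi_x$ to $K_nx$. Since $K_n=\cofib(K_n'[-1]\to K_n^\flat)$, this gives
\[
\cC_{n+1}\simeq\Null(o),\qquad o:\ K_n'[-1]\to K_n^\flat\xrightarrow{\psi}E_n .
\]

Let $\Phi=(\Phi_c)_c$, where $c$ runs over the chords of length $\ell$. By Lemmas \ref{lem:lift}(2) and \ref{lem:local}, $\Phi$ is an isomorphism on $\Hom(K_n'x,E_nx')$ for all $x,x'$. So $\Null(o)\simeq\Null(\Phi o)$. Finally, Lemma \ref{lem:local} gives
\[
\Phi_cK_n'[-1]\simeq\mu_{c^-}\rho_n[-2],\qquad\Phi_cE_n\simeq\mu_{c^+}\rho_n[-|c|-1].
\]
We take $o_c=\Phi_c(o)[2]$.
\end{proof}

\subsection{The sheaf quantization functor}
Let $\cC_\infty=\lim\cC_n$, with projection $\rho:\cC_\infty\to\cD$. There are finitely many long steps, so the tower stabilizes. On $\cC_\infty$ we have natural maps $E_n\to E_{n+1}$, and we put
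\[
E=\colim_nE_n .
\]
The cofibers $K_n[1]$ vanish below the front of $T_{a_n}\tL$, and $a_n\to\infty$. So the sequence is eventually constant on each relatively compact open subset of $Y$, and $E$ takes values in $\cC$. For $N>n$, the cofiber of $E_n\to E_N$ is killed by $R_0$, so it lies in $Sh_{\{a_n,a_N\}}$. Letting $N\to\infty$, we find that the cofiber of $E_n\to E$ lies in $Sh_{\{a_n\}}$. In particular $RE\simeq\rho$.

\begin{proposition}\label{prop:equivalence}
The functor $E:\cC_\infty\to\cC$ is an equivalence.
\end{proposition}
\begin{proof}
\emph{Full faithfulness.} Let $x,x'\in\cC_\infty$, and use the same letters for their images in $\cC_n$. We show by induction that
\[
\theta_n:\ \Hom_{\cC_n}(x,x')\to\Hom(E_nx,E_nx')\to\Hom(E_nx,Ex')
\]
is an isomorphism. Passing to the limit then proves the claim. For $n=1$, the composite $R_0\theta_1$ is the identity, and $R_0$ is an isomorphism on $\Hom(E_1x,Ex')$ by Lemma \ref{lem:lift}(1).

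For the inductive step, let $P=\Hom(K_nx,E_nx')$ and
\[
P_0=\fib\big(P\to\Hom_{\cD}(R_{a_n}K_nx,R_{a_n}E_nx')\big).
\]
By \eqref{eq:lax}, the fiber of $\Hom_{\cC_{n+1}}(x,x')\to\Hom_{\cC_n}(x,x')$ is $P_0[-1]$. The fiber of $\Hom(E_{n+1}x,Ex')\to\Hom(E_nx,Ex')$ is $\Hom(K_nx,Ex')[-1]$. A self-homotopy of the zero map $K_nx\to E_nx'$ induces on cofibers the composite
\[
E_{n+1}x\to K_nx[1]\to E_nx'\to E_{n+1}x'.
\]
So, up to shift and sign, the map between the two fibers is $P_0\to P\to\Hom(K_nx,Ex')$. We must show that it is an isomorphism.

Let $\SG=\fib(E_nx'\to Ex')\in Sh_{\{a_n\}}$. There is a fiber sequence
\[
\Hom(K_nx,\SG)\to P\to\Hom(K_nx,Ex').
\]
We have $R_{a_n}\SG\simeq R_{a_n}E_nx'$. By Lemma \ref{lem:lift}(1), the first term therefore maps isomorphically to $\Hom_{\cD}(R_{a_n}K_nx,R_{a_n}E_nx')$. Hence $P\simeq P_0\oplus\Hom(K_nx,\SG)$, and $P_0$ maps isomorphically to the third term.

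\emph{Essential surjectivity.} Let $\SF\in\cC$. We construct compatible objects $x_n\in\cC_n$ and compatible maps $e_n:E_nx_n\to\SF$ such that $R_0e_n$ is invertible. Take $x_1=R\SF$, and let $e_1$ lift the identity by Lemma \ref{lem:lift}(1).

Given $e_n$, its fiber $\SG$ lies in $Sh_{\{a_n\}}$, and $R_{a_n}\SG\simeq R_{a_n}E_nx_n$. By Lemma \ref{lem:lift}(1), $\iota_n$ lifts to a map $K_nx_n\to\SG$. Its composite $\phi$ with $\SG\to E_nx_n$ defines $x_{n+1}$. The map $e_n\phi$ comes with a null-homotopy, which extends $e_n$ to $e_{n+1}$.

In the colimit we obtain a map $Ex\to\SF$ in $\cC$ which becomes invertible under $R$. Its cofiber lies in $Sh_\varnothing=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:equivalence}, $R$ is identified with the projection $\cC_\infty\to\cC_1=\cD$. Apply Proposition \ref{prop:cell}. Discard the short steps, and factor each long step by imposing its null-homotopies one at a time. The transformation $o_c$ is defined on the stage before the step that passes the length of $c$, which proves the last assertion.
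\end{proof}

\section{The Correspondence as a Diagram of dg Categories}

We now translate Theorem \ref{thm:main} into algebra. For a small dg category $\cA$, let $\Mod\cA$ be the derived category of dg functors from $\cA$ to complexes, and let $\mathrm{ev}_p$ be evaluation at an object $p$.

\begin{lemma}\label{lem:module}
Let $\cA$ be cofibrant and let $o:\mathrm{ev}_p\to\mathrm{ev}_{p'}[1-d]$ be a natural transformation. Then $o$ is represented by a cycle of homological degree $d-1$ in $\cA(p,p')$, and
\[
\Null(o)\simeq\Mod\cA\langle c\rangle,\qquad|c|=d,\quad\partial c=o,
\]
over $\Mod\cA$.
\end{lemma}
\begin{proof}
The first assertion is the Yoneda lemma. Let $\mathbf S$ be the free dg category with two objects and one closed arrow of degree $d-1$ between them. Let $\mathbf D$ be obtained from $\mathbf S$ by adjoining a primitive of that arrow. Then $\cA\langle c\rangle$ is the pushout of $\cA\leftarrow\mathbf S\to\mathbf D$. The three categories are cofibrant and $\mathbf S\to\mathbf D$ is a cofibration \cite{Tab}, so this is a homotopy pushout. Passing to modules turns it into a fiber product \cite{Toen}. Finally, $\Mod\mathbf S$ is the category of arrows in $\Mod\Bbbk$, and $\Mod\mathbf D\simeq\Mod\Bbbk\times\Mod\Bbbk$ maps to it by the zero arrows.
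\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dga}]
By (F3), the microstalk functors at the base points preserve limits and colimits and are jointly conservative. They are therefore corepresented by compact generators, and $\mu Sh_{\tL}(\tL)\simeq\Mod\cP(L)$ with $\mu_p=\mathrm{ev}_p$. The same holds for $\Lambda_\pm$. We choose cofibrant models.

Apply Theorem \ref{thm:main} to the closed Legendrians $\Lambda_\pm$. For $\Lambda_+$, Lemma \ref{lem:module} turns the resulting tower into $\cA(\Lambda_+)$. The construction $\Null$ commutes with base change. So pulling back the tower for $\Lambda_-$ along $\mu Sh_{\tL}(\tL)\to\mu Sh_{\Lambda_-}(\Lambda_-)$ gives $\cD_L\simeq\Mod\cA_-$. The tower for $\tL$ then gives $\cC_L\simeq\Mod\cA(\tL)$, with $R$ the restriction of modules.

The functor $i_+^{-1}$ commutes with microstalks at the base points of $\Lambda_+$. Hence it preserves limits and colimits, and its left adjoint sends the objects corepresenting these microstalks to the corresponding objects of $\cC_L$. This defines a morphism $\cA(\Lambda_+)\to\cA(\tL)$ in the homotopy category of dg categories, inducing $i_+^{-1}$. It is represented by a dg functor because its source is cofibrant.
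\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:section}]
Restriction along a retraction is a right inverse of $R$. Conversely, a right inverse gives compatible sections $\sigma_j:\cD_L\to\cB_j$. Suppose that $\sigma_{j-1}$ is restriction along a retraction $\varepsilon:\cA_-\langle c_1,\dots,c_{j-1}\rangle\to\cA_-$. The lift $\sigma_j$ is a null-homotopy of the natural transformation $o_j\sigma_{j-1}$. By the Yoneda lemma it is represented by a chain in $\cA_-(c_j^-,c_j^+)$ with boundary $\varepsilon(\partial c_j)$. Taking this chain as $\varepsilon(c_j)$ extends the retraction, and the extension induces $\sigma_j$.
\end{proof}

\section{Examples and Applications}

In this section $\Bbbk$ is a field, and the hypotheses of Theorem \ref{thm:dga} are in force.

\subsection{Extension of pure sheaves}
A \emph{quantization} of $x\in\cD_L$ is a sheaf $\SF\in\cC_L$ with an isomorphism $R\SF\simeq x$. Call $x$ \emph{pure} if its microstalks $V_p$ at the base points are concentrated in degree zero. Since $\cA_-$ is cofibrant, a pure object is represented by a strict dg module $\varepsilon$ with values $V_p$.

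\begin{corollary}\label{cor:pure}
A pure object $x$ has a quantization if and only if there are linear maps $\varepsilon(c):V_{c^-}\to V_{c^+}$, one for each double point of degree $0$, such that
\[
\varepsilon(\partial c')=0\quad\text{for every double point $c'$ of degree }1.
\]
Here $\varepsilon$ is set to zero on the double points of nonzero degree. In particular, a quantization exists if no double point has degree $1$. It is unique up to isomorphism if, in addition, no double point has degree $0$.
\end{corollary}
\begin{proof}
Lift $x$ through the tower. By Lemma \ref{lem:module}, every lift of a strict module from $\cB_{j-1}$ to $\cB_j$ is given by an element $\varepsilon(c_j)\in\Hom(V_{c_j^-},V_{c_j^+})$ of homological degree $|c_j|$ with boundary $\varepsilon(\partial c_j)$. The lift is again a strict module with the same values. This morphism complex is concentrated in degree zero. So $\varepsilon(c_j)$ can be nonzero only if $|c_j|=0$, and the condition on its boundary is vacuous unless $|c_j|=1$.
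\end{proof}

\subsection{Cobordisms with one double point}
The following examples show that the cells in Theorem \ref{thm:main} cannot be omitted in general.

\begin{example}
Let $M$ be a point. Let the front of $\tL$ consist of two graphs $z=f_1(s)$ and $z=f_2(s)$ with Maslov potential zero. Suppose that $f_2-f_1$ equals $s$ for small $s$ and $-s$ for large $s$, and that its only critical point is a nondegenerate maximum. Then $\Lambda_-$ has one chord $b$, of degree $-1$, and $L$ has one double point $c$, of degree $0$.

An object of $\cD_L$ is an extension of two sheaves that are constant on half-lines, and $b$ acts by the extension class. The two fronts cross transversely once, so every sheaf in $\cC_L$ splits, and $\cC_L\simeq\Mod\Bbbk\times\Mod\Bbbk$ \cite[Section 3]{STZ}. Since $\partial c$ is a multiple of $b$, we get $\partial c=b$ after rescaling. Thus the quantizations of a sheaf at the negative end are its splittings, and $R$ is not essentially surjective. By Theorem \ref{thm:ends}, neither $R$ nor $i_+^{-1}$ is fully faithful.
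\end{example}

\begin{example}
Let $n\ge2$ and regard the Whitney sphere in $T^*(\bR^{n-1}\times\bR_{>0})$ as a cobordism between empty Legendrians. Its lift is the standard unknot, with a single chord $c$ of degree $n$. Sheaves in $\cC_L$ are determined by their stalk inside the front, so $\cC_L\simeq\Mod\Bbbk$. On the other hand $\cP(S^n)\simeq\Bbbk[y]$ with $|y|=n-1$. The class $y$ must die in $\cA(\tL)$, so $\partial c=y$ after rescaling. Theorem \ref{thm:main} says here that a quantization of a local system on $S^n$ is a null-homotopy of its monodromy $y$.
\end{example}

\end{document}
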